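\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{\bf Periods and remainder function at strong coupling for any number of gluons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the number of gluons is $n=4K$, the periods part of the strong coupling amplitude in ${\cal N}=4$ SYM has been given only for $n=8$ and $12$, by imposing a collinear limit. We compute it directly from the flat geometry of the worldsheet and obtain a closed formula for every $K$. The formula confirms the eight-point result and corrects the twelve-point one. It leads to a single expression for the remainder function, valid for all $n$ in general $AdS_5$ kinematics. From this expression we derive the large mass behaviour that was previously imposed, and show that the remainder function factorizes when any one mass parameter becomes large.
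\end{abstract}

\section{Introduction}

At strong coupling, a planar gluon amplitude of ${\cal N}=4$ super Yang-Mills theory is given by the area of a minimal surface in $AdS_5$ bounded by a null polygon \cite{AM}. Dual conformal symmetry \cite{DHKS} determines the difference between this area and the BDS ansatz \cite{BDS} to be a function of cross ratios, the remainder function $R_n$.

The area can be computed by integrability \cite{AM3,AGM,AMSV}. One solves a $Y$ system with mass parameters $m_1,\dots,m_{n-5}$ and adds up
\begin{equation}
A=A_{\rm cutoff}+A_{\rm periods}+A_{\rm free},\qquad
R_n=A-A_{\rm div}-A_{\rm BDS}.
\end{equation}
Here $A_{\rm cutoff}=A_{\rm div}+A_{\rm BDS-like}+A_{\rm extra}$, $A_{\rm free}$ is the free energy of the $Y$ system, and $A_{\rm periods}$ is quadratic in the masses.

For $n\neq4K$ all terms were found in \cite{AMSV}. For $n=4K$ the flat coordinate on the worldsheet is shifted by a monodromy $w_0$ around infinity. This case was solved in $AdS_3$ in \cite{AM3}. In $AdS_5$, Yang obtained the cutoff part \cite{Y1}, and then fixed the periods part for $n=8$ and $12$ by requiring that $R_n$ tend to a constant when all masses are large \cite{Y2}. Later work expressed the remainder function through $T$ functions for all $AdS_3$ polygons \cite{HISS,HIS}, while the $AdS_4$ analysis \cite{HIS4} was restricted to $n\ne4K$. The operator product expansion gives another description of the area, as a Yang-Yang functional \cite{OPE,BSV}, in variables in which the periods part does not appear separately. To our knowledge the $AdS_5$ periods part has not been given for $K\geq4$, and has not been computed directly for any $K\geq 2$.

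In this paper we obtain three results.

First, with the cutoff part and $T$ functions normalized as in \cite{Y1,Y2}, for every $n=4K$
\begin{equation}\label{main}
A_{\rm periods}=-\frac12\sum_{r,s=1}^{n-5}
\cos\frac{\pi\min(r,s)}{4}\,\sin\frac{\pi\max(r,s)}{4}\;m_r\bar m_s .
\end{equation}
For $n=8$ this is the result of \cite{Y2}. For $n=12$ it differs from \cite{Y2} by one term, and an elementary example shows that this term should be absent.

Second, we give one formula for $R_n$, equation (\ref{R}), which holds for every $n$.

Third, we derive the large mass limits of this formula. When all masses are large, $R_n\to-(n-5)\pi^2/12$. When a single mass $m_r$ is large, $R_n\to R_{r+4}+R_{n-r}-\pi^2/12$. Such behaviour is expected from collinear factorization \cite{OPE}. Here it is a consequence of the formula, and it gives a second derivation of (\ref{main}).

The idea is to cut the worldsheet along a curve through all the zeros of its polynomial and to apply Green's theorem. This is a version of the bilinear identity used in \cite{AM3,AMSV}, but it does not require inverting the intersection form, so the case $n=4K$ presents no obstacle.

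Section \ref{sec:Y} collects what we take from the literature. Section \ref{sec:flat} computes the flat area, section \ref{sec:R} the remainder function, and section \ref{sec:large} its large mass limits. Section \ref{sec:check} compares with known results for $n\ne4K$, and section \ref{sec:4K} treats $n=4K$. Two appendices contain identities for the BDS ansatz.

\section{The $Y$ system and the area}\label{sec:Y}

We write
\begin{equation}
N=n-4,\qquad \omega=e^{\ii\pi/4},\qquad c_s=\sqrt2\sin\frac{\pi s}{4},\qquad \av{x}{k}=\re(x\,\omega^{-k}),
\end{equation}
and often use
\begin{equation}\label{trig}
\av{x}{k+1}+\av{x}{k-1}=\sqrt2\,\av{x}{k},\qquad
\av{x}{k}\av{y}{k}+\av{x}{k+2}\av{y}{k+2}=\re(\bar xy).
\end{equation}
For functions of the spectral parameter, $f^\pm(\theta)=f(\theta\pm\ii\pi/4)$ and $f^{[k]}=f(\ii k\pi/4)$. The physical point is $\theta=0$. The family of cross ratios at $\theta=\ii\phi$ is obtained by $m_s\to e^{-\ii\phi}m_s$.

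\subsection{$Y$ and $T$ functions}

The functions $Y_{a,s}$, with $a=1,2,3$ and $s=1,\dots,N-1$, obey \cite{AMSV}
\begin{equation}\label{Ysys}
Y^+_{a,s}Y^-_{4-a,s}=\frac{(1+Y_{4-a,s+1})(1+Y_{a,s-1})}{(1+1/Y_{a+1,s})(1+1/Y_{a-1,s})},
\end{equation}
where $Y_{a,0}=Y_{a,N}=1/Y_{0,s}=1/Y_{4,s}=0$. Define $E(x)=\frac12(xe^{-\theta}+\bar xe^\theta)$, so that $E(x)^{[k]}=\av{x}{k}$, and
\begin{equation}
\hat\alpha_s=\log(1+Y_{1,s})(1+Y_{3,s}),\qquad\hat\beta_s=\log(1+Y_{2,s}).
\end{equation}
The integral equations are
\begin{align}
\log Y_{2,s}&=-\sqrt2E(m_s)-K_2\star\alpha_s-K_1\star\beta_s,\nonumber\\
\log Y_{2\mp1,s}&=-E(m_s)\mp C_s-\tfrac12K_2\star\beta_s-K_1\star\alpha_s\mp\tfrac12K_3\star\gamma_s,\label{TBA}
\end{align}
with $\alpha_s=\hat\alpha_s-\hat\beta_{s-1}-\hat\beta_{s+1}$, $\beta_s=2\hat\beta_s-\hat\alpha_{s-1}-\hat\alpha_{s+1}$ and
\[
\gamma_s=\log\frac{(1+Y_{1,s-1})(1+Y_{3,s+1})}{(1+Y_{1,s+1})(1+Y_{3,s-1})},
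\]
\[
K_1=\frac1{2\pi\cosh\theta},\qquad K_2=\frac{\sqrt2\cosh\theta}{\pi\cosh2\theta},\qquad K_3=\frac{\ii}{\pi}\tanh2\theta .
\]
The function $Y_{a,s}$ is integrated along $\im\theta=\arg m_s$. These equations hold while the phases of the masses and $\im\theta$ differ by less than $\pi/4$, and are analytically continued elsewhere.

The $T$ functions we need are
\begin{align}
\log T_{2,s}&=-\sqrt2E(\nu_s)+g_s,& g_s&=K_2\star\hat\beta_s+K_1\star\hat\alpha_s,\label{T}\\
\tfrac12\log T_{1,s}T_{3,s}&=-E(\nu_s)+\tilde g_s,&\tilde g_s&=\tfrac12K_2\star\hat\alpha_s+K_1\star\hat\beta_s,\nonumber
\end{align}
for $0\le s\le N$, where $g_0=g_N=0$ and
\begin{equation}\label{nu}
\nu_0=0,\qquad m_s=\nu_{s+1}+\nu_{s-1}-\sqrt2\,\nu_s .
\end{equation}
For $s=1$ these are the formulas of \cite{Y1}. The others follow by induction from (\ref{TBA}) and $Y_{a,s}=T_{a,s+1}T_{4-a,s-1}/(T_{a+1,s}T_{a-1,s})$, with $T_{0,s}=T_{4,s}=1$. The number $\nu_1$ is a gauge parameter, which is set to zero in \cite{Y1,Y2}. The Hirota equation continues $g_s$ to large shifts:
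\begin{equation}\label{hirota}
g_s^++g_s^-=2\tilde g_s+\hat\beta_s,\qquad \tilde g_s^++\tilde g_s^-=g_s+\tfrac12\hat\alpha_s .
\end{equation}

The cusps are null vectors $X_i$, with $X_{i+n}\propto X_i$. Their products and cross ratios are
\begin{align}
t_{ij}&\equiv\log X_i\cdot X_j=\log T_{2,j-i-2}^{[i+j+1]},&&2\le j-i\le n-2,\label{t}\\
u_{ij}&\equiv\frac{x^2_{i,j+1}x^2_{i+1,j}}{x^2_{ij}x^2_{i+1,j+1}}
=\Big(\frac{Y_{2,j-i-2}}{1+Y_{2,j-i-2}}\Big)^{[i+j+2]},&&3\le j-i\le n-3.\label{u}
\end{align}

\subsection{The area}

The surface defines a polynomial $P(z)$ of degree $N$ and a flat coordinate $W=2\int P^{1/4}dz$. Near cusp $i$ the embedding behaves as
\begin{equation}
X\simeq X_i\,e^{\xi_i},\qquad \xi_i=\re(W\bar e_i),\qquad e_i=\omega^{2i+1}.
\end{equation}
The radial cutoff becomes $\xi_i\le h_i\equiv L-\log X_i^+$. It bounds a flat right-angled polygon $\Sigma$ which contains the zeros of $P$, and whose side $i$ has outward normal $e_i$. Up to a constant depending only on $n$, which we drop as in \cite{Y2}, the area is \cite{AGM,AMSV,Y1}
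\begin{equation}\label{area}
A=A_{\rm free}+{\cal A},\qquad {\cal A}=\tfrac12\,{\rm Area}(\Sigma),
\end{equation}
\begin{equation}
A_{\rm free}=\sum_{s=1}^{N-1}\frac{|m_s|}{2\pi}\int d\theta\,\cosh\theta\;(\hat\alpha_s+\sqrt2\hat\beta_s)(\theta+\ii\arg m_s).
\end{equation}
We also use the quantities
\begin{equation}\label{lambda}
\lambda_{ij}\equiv2L+\log x_{ij}^2=h_i+h_j+t_{ij},
\end{equation}
which are symmetric and periodic in $i$ and $j$. The $h_i$ and $t_{ij}$ need not be periodic.

Finally we need the WKB rule of \cite{AMSV}. In the vector representation, $X_i$ is the small solution of the linear problem in sector $i$, normalized as $e^{-\xi_i}$. The WKB term of $t_{ij}$ is therefore $-(\xi_i+\xi_j)$, with both exponents continued along the WKB line joining the two sectors. For $j-i=s+2$ this line separates the first $s$ zeros from the others.

These statements are our input, and we do not rederive them.

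\section{Flat geometry of the cutoff surface}\label{sec:flat}

\subsection{Gluing maps and masses}

Draw a simple curve that starts at the zero $z_1$, passes through $z_2,\dots,z_N$, and ends at the corner between sides $v$ and $v+1$, for any $v$. Let $\Gamma_s$ be the arc that leaves $z_s$. The complement of the curve in $\Sigma$ is a disc on which $W$ is single valued.

Name the two banks of $\Gamma_s$ so that a counterclockwise path around $z_1,\dots,z_s$ leads from $-$ to $+$. Along this path $dW$ is multiplied by $\omega^{2s}$. Hence
\begin{equation}\label{glue}
W^+=\omega^{2s}W^-+\Delta_s\quad\text{on }\Gamma_s,\qquad \Delta_s\equiv\ii\sqrt2\,\omega^s\nu_s,
\end{equation}
where for the moment the second equation defines $\nu_s$, and $\nu_0=0$.

Take $j-i=s+2$. Then $\omega^{2s}\bar e_j=-\bar e_i$, so across $\Gamma_s$
\begin{equation}
\xi_i+\xi_j=\re(\Delta_s\bar e_j)=\sqrt2\,\av{\nu_s}{i+j+1}.
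\end{equation}
By the WKB rule, the $\nu_s$ of (\ref{glue}) are therefore those of (\ref{T}). Equation (\ref{lambda}) becomes
\begin{equation}\label{dist}
\lambda_{ij}=d_{ij}+g_{j-i-2}^{[i+j+1]},
\end{equation}
where $d_{ij}=h_i+h_j-\xi_i-\xi_j$ is the flat distance between the parallel sides $i$ and $j$, measured across $\Gamma_{j-i-2}$.

Let $W_s^\pm$ be the two values of $W$ at $z_s$. The maps (\ref{glue}) with indices $s$ and $s-1$ both send $W_s^-$ to $W_s^+$. Solving these two equations and using (\ref{nu}),
\begin{equation}\label{Ws}
W_s^+=\omega^s\nu_{s-1}-\omega^{s-1}\nu_s,\qquad W^+_{s+1}-W_s^+=-\omega^sm_s .
\end{equation}
So the masses are the displacements between consecutive zeros. Also $W(z_1)=-\nu_1$, which means that the gauge $\nu_1=0$ puts the origin at the first zero.

The map on $\Gamma_N$ is the monodromy around infinity. It gives
\begin{equation}\label{D}
D_i\equiv h_{i+n}-h_i=\re(\Delta_N\bar e_{i+n})=\sqrt2\,\av{\nu_N}{2i+n+3},\qquad D_{i+2}=-D_i .
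\end{equation}

\subsection{Green's theorem}

We evaluate ${\rm Area}(\Sigma)=\frac12\im\oint\overline W\,dW$ on the boundary of the disc. The outer boundary consists of the sides $v+1,\dots,v+n$. Side $i$ has length $h_{i-1}+h_{i+1}$ and contributes $\frac12h_i(h_{i-1}+h_{i+1})$.

On $\Gamma_s$ we have $\overline W^+dW^+-\overline W^-dW^-=\bar\Delta_s\,dW^+$. The two banks together contribute
\begin{equation}
-\frac12\im\Big(\bar\Delta_s\int_{\Gamma_s}dW^+\Big),
\end{equation}
whatever the shape of the arc. For $s<N$ this equals $-\re(\bar\nu_sm_s)/\sqrt2$, by (\ref{Ws}). For $s=N$ the integral runs from $W_N^+$ to the corner $Q=h_{v+n}e_{v+n}+h_{v+n+1}e_{v+n+1}$. Since $\Delta_N=D_ve_{v+n}+D_{v+1}e_{v+n+1}$,
\begin{equation}
\im(\bar\Delta_NQ)=D_vh_{v+1}-D_{v+1}h_v,\qquad
\im(\bar\Delta_NW_N^+)=|\nu_N|^2-\sqrt2\,\re(\bar\nu_N\nu_{N-1}).
\end{equation}
Adding the contributions gives ${\cal A}=A_{\rm cutoff}+A_{\rm periods}$, with
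\begin{align}
A_{\rm cutoff}&=\frac14\sum_{i=v+1}^{v+n}h_i(h_{i-1}+h_{i+1})+\frac14(D_{v+1}h_v-D_vh_{v+1}),\label{cutoff}\\
A_{\rm periods}&=-\frac1{2\sqrt2}\,\re\Big[\sum_{s=1}^{N-1}\bar\nu_sm_s+\bar\nu_N\nu_{N-1}\Big]+\frac14|\nu_N|^2 .\label{periods}
\end{align}
This holds for every $n$, for complex masses, and for any choice of origin.

For $v=1$, equation (\ref{cutoff}) can be rearranged as
\begin{equation}
A_{\rm cutoff}=\frac12\sum_{i=1}^nh_ih_{i+1}+\frac12D_2h_1+\frac14D_1D_2 .
\end{equation}
This is the cutoff part in equation (40) of \cite{Y1}, with $\Delta_x=D_1$ and $\Delta_y=D_2$. Thus (\ref{periods}) is the periods part in the convention of \cite{Y1,Y2}.

\section{The remainder function for all $n$}\label{sec:R}

As shown in appendix \ref{app:BDS},
\begin{equation}\label{BDS}
A_{\rm div}+A_{\rm BDS}=F+\frac14\sum\Li(1-u_{ij}),
\end{equation}
where the sum is over the $n(n-5)/2$ distinct cross ratios and
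\begin{equation}\label{F}
8F=\sum_{i=1}^n\Big[\lambda_{i,i+2}^2+\sum_{j=i+2}^{i+n-3}(\lambda_{ij}-\lambda_{i,j+1})^2-\frac12\sum_{j=i+2}^{i+n-2}(\lambda_{ij}-\lambda_{i+1,j+1})^2\Big].
\end{equation}
Set $\lambda_{i,i+1}=0$ and $U_{ij}=\lambda_{i,j+1}+\lambda_{i+1,j}-\lambda_{ij}-\lambda_{i+1,j+1}$. Then $U_{ij}=\log u_{ij}$ in the range (\ref{u}). Differentiating (\ref{F}),
\begin{equation}\label{grad}
4\,\frac{\partial F}{\partial\lambda_{ij}}=-U_{ij}-U_{i-1,j-1}-\epsilon_{ij}\lambda_{ij},
\end{equation}
where $\epsilon_{ij}=1$ if $j=i\pm2$ modulo $n$, and $\epsilon_{ij}=0$ otherwise.

Put $b_i=t_{i,i+3}$. For $j=i+2$ the right side of (\ref{grad}) is $2h_{i+1}-b_i-b_{i-1}$. A telescoping sum also gives
\begin{equation}\label{rowsum}
\sum_{j=i+3}^{i+n-3}U_{ij}=-b_i-b_{i-2}.
\end{equation}
We represent each cross ratio by one pair in the set
\begin{equation}
{\cal I}_v=\{(i,j):\ v\le i<j\le v+n-1,\ \ 3\le j-i\le n-3\}.
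\end{equation}
Euler's identity $F=\frac12\sum\lambda_{ij}\,\partial F/\partial\lambda_{ij}$, with (\ref{lambda}) and (\ref{rowsum}), now reads
\begin{align}
8F={}&\sum_{i=v}^{v+n-1}\Big[(h_i+h_{i+2})(2h_{i+1}-b_i-b_{i-1})+(h_i+h_{i+1})(b_i+b_{i-2})\Big]\nonumber\\
&-\sum_{{\cal I}_v}U_{ij}(t_{ij}+t_{i+1,j+1}).
\end{align}
The terms quadratic in $h$ reproduce the sum in (\ref{cutoff}). The terms linear in $b$ equal $B_{i+1}-B_i$, where
\[
B_i=h_i(b_{i-1}-b_{i-2})-h_{i+1}(b_{i-1}+b_{i-2}).
\]
Periodicity of $\lambda$ implies $b_{i+n}=b_i-D_i+D_{i+1}$, so
\begin{equation}
B_{v+n}-B_v=2(D_{v+1}h_v-D_vh_{v+1})-(D_{v+1}-D_v)b_{v-1}-(D_{v+1}+D_v)b_{v-2}.
\end{equation}
The first term reproduces the monodromy term in (\ref{cutoff}). All the $h_i$ therefore cancel in $A_{\rm cutoff}-F$, as dual conformal symmetry requires.

To simplify the other two terms, put $\kappa=2v+n$. Periodicity of $\lambda$ and (\ref{D}) give
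\begin{align*}
b_{v-1}&=\log T_{2,N-1}^{[\kappa+2]}-D_{v+1},& D_{v+1}-D_v&=-2\av{\nu_N}{\kappa+2},\\
b_{v-2}&=\log T_{2,N-1}^{[\kappa]}-D_v,& D_{v+1}+D_v&=-2\av{\nu_N}{\kappa},
\end{align*}
and $D_v^2+D_{v+1}^2=2|\nu_N|^2$. Inserting (\ref{T}) and using (\ref{trig}),
\begin{align}
A_{\rm cutoff}-F={}&\frac18\sum_{{\cal I}_v}U_{ij}(t_{ij}+t_{i+1,j+1})-\frac14\sum_{k=\kappa,\kappa+2}\av{\nu_N}{k}\,g_{N-1}^{[k]}\nonumber\\
&+\frac{\re(\bar\nu_N\nu_{N-1})}{2\sqrt2}-\frac14|\nu_N|^2 .\label{cutF}
\end{align}
The last line cancels against (\ref{periods}), and we arrive at
\begin{equation}\label{R}
\boxed{\begin{aligned}
R_n={}&A_{\rm free}-\frac1{2\sqrt2}\sum_{s=1}^{N-1}\re(\bar\nu_sm_s)-\frac14\sum_{k=\kappa,\kappa+2}\av{\nu_N}{k}\,g_{N-1}^{[k]}\\
&+\sum_{(i,j)\in{\cal I}_v}\Big[\frac18(t_{ij}+t_{i+1,j+1})\log u_{ij}-\frac14\Li(1-u_{ij})\Big].
\end{aligned}}
\end{equation}
Every term is fixed by the solution of (\ref{TBA}), through (\ref{T})--(\ref{u}). The total does not depend on $v$ or $\nu_1$, because neither ${\cal A}$ nor $F$ does. Equation (\ref{R}) is the $AdS_5$ counterpart of the $AdS_3$ formulas in \cite{HISS,HIS}.

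\section{Large mass limits}\label{sec:large}

In this section we keep the $C_s$ and the phases of the masses fixed, with
\begin{equation}\label{range}
-\pi/4<\arg m_s<0 .
\end{equation}
For equal phases this is the range $0<\phi<\pi/4$ used in \cite{Y2}. It ensures that $\av{m_s}{k}>0$ for $-2\le k\le1$, and that (\ref{TBA}) and (\ref{T}) apply directly at $k=0,-1$. We write $\Lambda$ for the large scale and $\simeq$ for equality up to terms exponentially small in $\Lambda$. We also set $\sigma_1=\sigma_3=1$ and $\sigma_2=\sqrt2$.

\subsection{All masses large}\label{sec:all}

Let all $|m_s|$ grow in proportion to $\Lambda$. The convolutions in (\ref{TBA}) are then exponentially small. Starting at $k=0,-1$ and applying (\ref{Ysys}) and (\ref{trig}), we get
\begin{equation}\label{small}
\log|Y_{a,s}^{[k]}|=-\sigma_a\av{m_s}{k}+O(1),\qquad-2\le k\le2 .
\end{equation}
For $a=2$ and $-2\le k\le1$ the error is exponentially small. By (\ref{hirota}), $g_s^{[k]}\simeq0$ for $-3\le k\le2$.

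At $k=2$ all the $Y$ functions are large. We now show that they stay large up to $k=n-3$. This sign pattern is familiar from tropical $Y$ systems \cite{Nak}. Let $J$ be the adjacency matrix of the chain $s=1,\dots,N-1$. As long as all $Y^{[k]}$ are large, (\ref{Ysys}) says that the vectors $y_a=\log|Y_{a,\cdot}|$ satisfy
\[
y_a^{[k+1]}=Jy_a^{[k]}-y_a^{[k-1]}+O(1).
\]
Here we used that $y_1$ and $y_3$ differ by $O(1)$, which the recursion preserves. The solution is
\begin{equation}\label{cheb}
y_a^{[2+l]}=\sigma_a\big(S_l\,\av{m}{-2}+S_{l-1}\,\av{m}{1}\big)+O(1),
\end{equation}
with $S_{-1}=0$, $S_0=1$ and $S_{l+1}=JS_l-S_{l-1}$. The $S_l$ are the fusion matrices of $SU(2)$ at level $N-2$. For $0\le l\le N-2$ their entries are non-negative and no row vanishes, while $S_{N-1}=0$. By induction, every component of (\ref{cheb}) is positive and of order $\Lambda$ for $0\le l\le N-1$. This proves the claim.

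In (\ref{u}), the identity $u_{ij}=u_{j,i+n}$ identifies the labels $(s,k)$ and $(N-s,k+n)$. The range $-2\le k\le n-3$ therefore contains each cross ratio once, and
\begin{equation}\label{ulimit}
\log u_{ij}\simeq\begin{cases}-\sqrt2\,\av{m_s}{k},&-2\le k\le1,\\0,&2\le k\le n-3,\end{cases}
\qquad s=j-i-2,\quad k=i+j+2 .
\end{equation}
For each $s$ there are two vanishing cross ratios, and their values of $k$ differ by $2$.

Choose $v=-\lceil n/2\rceil$. Then $\kappa\in\{-1,0\}$, so the term with $g_{N-1}$ in (\ref{cutF}) vanishes in the limit. The set ${\cal I}_v$ contains all pairs in the first line of (\ref{ulimit}), and for them $t_{ij}+t_{i+1,j+1}\simeq-2\av{\nu_s}{k}$. The remaining pairs do not contribute, because $t_{ij}=O(\Lambda)$. Using (\ref{trig}),
\begin{equation}
\frac18\sum_{{\cal I}_v}U_{ij}(t_{ij}+t_{i+1,j+1})\simeq\frac1{2\sqrt2}\sum_{s=1}^{N-1}\re(\bar\nu_sm_s).
\end{equation}
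Each vanishing cross ratio also gives $\Li(1)=\pi^2/6$. Comparing (\ref{cutF}) with (\ref{periods}), we find
\begin{equation}\label{alllimit}
A_{\rm cutoff}-A_{\rm div}-A_{\rm BDS}\simeq-A_{\rm periods}-\frac{(n-5)\pi^2}{12}.
\end{equation}
Since $A_{\rm free}\simeq0$, this shows that $R_n\simeq-(n-5)\pi^2/12$.

The left side of (\ref{alllimit}) was evaluated from the cutoff part of \cite{Y1}, without using the area contributed by the arcs $\Gamma_s$. We have thus carried out the prescription of \cite{Y2} for all $n$, and it gives (\ref{periods}) again.

\subsection{One mass large}\label{sec:one}

Now let $|m_r|=\Lambda\to\infty$ with the other masses fixed. Level $r$ drops out of (\ref{TBA}), which splits into a left system with $s<r$ and a right system with $s>r$. We assume that both are at regular points: their linearized integral equations are invertible, and none of their $Y_{a,s}^{[k]}$ equals $0$, $-1$ or $\infty$. We show that
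\begin{equation}\label{fact}
R_n\simeq R_{r+4}(m_1,\dots,m_{r-1})+R_{n-r}(\omega^\varepsilon m_{r+1},\dots,\omega^\varepsilon m_{N-1})-\frac{\pi^2}{12}.
\end{equation}
Here $\varepsilon=0$ for even $r$, $\varepsilon=1$ for odd $r$, and $R_5=0$. Each polygon keeps its own $C_s$. The decomposition we use is the flat analogue of the cut along a null square in \cite{OPE,BSV}.

\paragraph{$Y$ functions.}
By the implicit function theorem, the solution at $k=0,-1$ is exponentially close to those of the two smaller systems. Equation (\ref{small}) holds for $s=r$. Induction on $|k|$ in (\ref{Ysys}) extends the agreement with the smaller systems to the two triangles
\begin{equation}\label{tri}
-2-|s-r|\le k\le1+|s-r|,\qquad s\ne r .
\end{equation}
By (\ref{hirota}), the $g_s^{[k]}$ agree with those of the smaller systems in a range wider by one unit on each side, and $g_r^{[k]}\simeq0$ for $-3\le k\le2$.

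Between the triangles lie the points
\begin{equation}\label{par}
(s,k)=(r+y-x,\ k_c+x+y),\qquad0\le x<r,\quad0\le y<N-r,\quad k_c=2,3 .
\end{equation}
At these points $\log|Y_{a,s}^{[k]}|=\sigma_a\eta+O(1)$, with $\eta=\av{m_r}{-2}$ for $k_c=2$ and $\eta=\av{m_r}{1}$ for $k_c=3$. For $x=y=0$ this follows from (\ref{small}) and (\ref{Ysys}).

For the other points we use induction on $k$. The factors $1+1/Y_{a\pm1,s}$ in (\ref{Ysys}) are of order one, since each refers to a point of (\ref{tri}) or (\ref{par}). The remaining factors refer to $(x-1,y)$ and $(x,y-1)$ in the numerator, and to $(x-1,y-1)$ in the denominator. If $x,y\ge1$, each of the three is of order $e^{\sigma_a\eta}$. If $x=0$ or $y=0$, one numerator factor is of this order and the other two factors are of order one. In both cases the claim follows.

\paragraph{Cross ratios.}
Put $q=\lfloor(r+1)/2\rfloor$ and $p=q-r-2$, so that $p+q+1\in\{-1,0\}$. By (\ref{u}), the cross ratios fall into four groups.
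\begin{itemize}
\item Those with $p-1\le i<j\le q$ and $j-i\le r+1$ lie in the left triangle. They tend to the cross ratios of the $(r+4)$-gon.
\item Those with $i\le p$, $j\ge q-1$ and $j-i\ge r+3$ lie in the right triangle. They tend to the cross ratios of the $(n-r)$-gon.
\item The two cross ratios $u_{p-1,q-1}$ and $u_{pq}$ tend to zero.
\item The remaining $r(N-r)$, with $(i,j)=(p+1+x,q+1+y)$, lie in (\ref{par}) and tend to one.
\end{itemize}
The sum of dilogarithms in (\ref{BDS}) therefore tends to those of the two polygons plus $2\,\Li(1)$. The free energy tends to the sum of the two free energies.

\paragraph{The flat area and $F$.}
The sides $p$ and $q$ are parallel across $\Gamma_r$. For large $L$, join them by a perpendicular segment $*$ through the middle of $\Gamma_r$. We may take $L=O(\Lambda)$, since $R_n$ does not depend on the $h_i$.

The segment cuts $\Sigma$ into a polygon $\Sigma_{\rm l}$ with sides $p,\dots,q,*$ and a polygon $\Sigma_{\rm r}$ with sides $q,\dots,p+n,*$. Hence ${\cal A}={\cal A}_{\rm l}+{\cal A}_{\rm r}$. By (\ref{Ws}), these are flat polygons with the masses shown in (\ref{fact}). The factor $\omega^\varepsilon$ appears when we rotate $W^+$ by $\omega^{-2\lfloor r/2\rfloor}$ to bring $\Sigma_{\rm r}$ to the standard form.

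Now apply (\ref{dist}) to all three polygons. The flat distances agree, and so do the $g_s^{[k]}$ in the range found above. Therefore
\begin{equation}\label{same}
\lambda_{ij}\simeq\lambda^{\rm l}_{ij}\quad(p\le i,j\le q),\qquad
\lambda_{ij}\simeq\lambda^{\rm r}_{ij}\quad(q\le i,j\le p+n).
\end{equation}
For the other pairs we claim
\begin{equation}\label{mixed}
\lambda_{ij}\simeq\lambda^{\rm l}_{i*}+\lambda^{\rm r}_{*j},\qquad p<i<q<j<p+n .
\end{equation}
For $j=q+1$, and for $i=p+1$, this again follows from (\ref{dist}). Indeed, the sides $q+1$ and $p+1$ are parallel to $*$, so the flat distances add, and the relevant $g_s^{[k]}$ lie in the range found above. The equations $U_{ij}\simeq0$ for the fourth group of cross ratios then extend (\ref{mixed}) to all $i$ and $j$.

Appendix \ref{app:glue} shows that (\ref{same}) and (\ref{mixed}) imply $F\simeq F_{\rm l}+F_{\rm r}$. Substituting these limits in $R_n=A_{\rm free}+{\cal A}-F-\frac14\sum\Li(1-u_{ij})$ gives (\ref{fact}).

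In particular, taking $n=4K+1$ and $r=N-1$ shows that our $R_{4K}$ is the limit of $R_{4K+1}+\pi^2/12$, for finite values of all the remaining masses. This ties the case $n=4K$ to the case of odd $n$, where the derivation of \cite{AMSV} applies directly.

\section{Comparison with known results for $n\ne4K$}\label{sec:check}

For $n\ne4K$ we have $c_N\ne0$, so we can choose $\nu_1$ such that $\nu_N=0$. Then $D_i=0$ and $A_{\rm cutoff}=\frac12\sum h_ih_{i+1}$, which is the usual convention. The solution of (\ref{nu}) is
\[
\nu_s=-\frac1{c_N}\sum_rc_{\min(r,s)}\,c_{N-\max(r,s)}\,m_r .
\]
Write $A_{\rm periods}=\sum_{r,s}{\cal K}_{rs}m_r\bar m_s$ with ${\cal K}$ symmetric. Equation (\ref{periods}) gives
\begin{equation}\label{Kgen}
{\cal K}_{rs}=\frac{\sin(\pi r/4)\,\sin(\pi(N-s)/4)}{2\sin(\pi N/4)},\qquad r\le s .
\end{equation}
For $n=6$ this is $1/4$. For $n=7$ it gives ${\cal K}_{11}={\cal K}_{22}=1/2$ and ${\cal K}_{12}=1/(2\sqrt2)$. For $n=9$ it gives ${\cal K}_{11}={\cal K}_{44}=0$ and
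\[
{\cal K}_{22}={\cal K}_{33}={\cal K}_{13}={\cal K}_{24}=-\tfrac12,\qquad
{\cal K}_{12}={\cal K}_{14}={\cal K}_{34}=\tfrac12{\cal K}_{23}=-\tfrac{\sqrt2}4 .
\]
These are the values of \cite{AGM,AMSV} listed in \cite{Y2}.

In this gauge the second line of (\ref{R}) must equal $A_{\rm BDS-like}-A_{\rm BDS}$. Write $U_i=\log u_{i,i+3}$. For $n=6$ we have $b_i+b_{i+1}=-U_i$, and the second line becomes
\[
-\sum_{i=1}^3\Big[\tfrac18U_i^2+\tfrac14\Li(1-u_{i,i+3})\Big].
\]
For $n=7$ we have $U_i=b_{i+4}-b_i-b_{i+1}$, which implies
\[
b_i+b_{i+1}=-2U_i+U_{i+2}+U_{i+5}-U_{i+3}-U_{i+4}.
\]
The second line becomes
\[
-\frac14\sum_{i=1}^7\Big[U_i^2-\tfrac12U_i(U_{i+2}+U_{i+5}-U_{i+3}-U_{i+4})+\Li(1-u_{i,i+3})\Big].
\]
Both expressions agree with \cite{Y2}.

\section{The periods part for $n=4K$}\label{sec:4K}

\subsection{Closed formula}

In the gauge $\nu_1=0$ the solution of (\ref{nu}) is $\nu_s=\sum_{r<s}c_{s-r}m_r$. For $r\le s$, put $x=N-r$ and $y=N-s$. Equation (\ref{periods}) gives
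\begin{equation}
{\cal K}_{rs}=-\frac{c_{x-y}+c_xc_{y-1}+c_{x-1}c_y}{4\sqrt2}+\frac{c_xc_y}4 .
\end{equation}
Using $c_{x-y}=c_{x-1}c_y-c_xc_{y-1}$ and $c_x-\sqrt2c_{x-1}=-c_{x-2}$, we obtain
\begin{equation}
{\cal K}_{rs}=-\frac14c_{x-2}c_y=\frac12\cos\frac{\pi(N-r)}4\,\sin\frac{\pi(N-s)}4 .
\end{equation}
For $N=4K-4$ this is $-\frac12\cos\frac{\pi r}4\sin\frac{\pi s}4$, which proves (\ref{main}). The coefficients do not depend on $K$.

For $n=4K$, the number $w_0\equiv\nu_N=(-1)^K\sum_sc_sm_s$ is gauge invariant, and it is the monodromy of \cite{AMSV,Y1}. Evaluate (\ref{Kgen}) for $4K-1$ points with the masses $m_2,\dots,m_{N-1}$. For $r\le s$, the coefficient of $m_r\bar m_s$ is $\frac12(\sin\frac{\pi r}4-\cos\frac{\pi r}4)\sin\frac{\pi s}4$. Hence (\ref{main}) is equivalent to
\begin{equation}\label{rec}
A_{\rm periods}^{n=4K}=A_{\rm periods}^{n=4K-1}\Big|_{m_i\to m_{i+1}}-\frac14|w_0|^2 .
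\end{equation}
For $K=2$ this is the eight-point result of \cite{Y2}.

\subsection{Twelve points}

For $n=12$, equation (\ref{main}) reads
\begin{equation}
4{\cal K}=\begin{pmatrix}
-1&-\sqrt2&-1&0&1&\sqrt2&1\\
-\sqrt2&0&0&0&0&0&0\\
-1&0&1&0&-1&-\sqrt2&-1\\
0&0&0&0&-\sqrt2&-2&-\sqrt2\\
1&0&-1&-\sqrt2&-1&-\sqrt2&-1\\
\sqrt2&0&-\sqrt2&-2&-\sqrt2&0&0\\
1&0&-1&-\sqrt2&-1&0&1
\end{pmatrix}.
\end{equation}
The formula stated in \cite{Y2} is (\ref{rec}) with an additional term $A_{\rm periods}^{n=10}|_{m_i\to m_{i+1}}$. The difference is not a matter of convention. A change of origin, $\nu_s\to\nu_s+c_s\delta$, changes (\ref{periods}) by $(-1)^{K-1}\re(\bar\delta w_0)/\sqrt2$, and the monodromy terms of the cutoff part are also proportional to $w_0$. So the periods part is unambiguous when $w_0=0$.

One example decides between the two formulas. Let only $m_4$ be non-zero, so that $w_0=0$. The zeros form two groups of four, $P=(z^2-z_0^2)^4$, and $W$ is a cubic polynomial in $z$. If all $h_i$ equal $h$, then $\Sigma$ is a threefold cover of a square of side $2h$. Thus ${\cal A}=6h^2=A_{\rm cutoff}$, and $A_{\rm periods}=0$.

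This agrees with ${\cal K}_{44}=0$. With the ten- and eleven-point terms given by (\ref{Kgen}), the formula of \cite{Y2} would give $-|m_4|^2/4$. The ten-point term must therefore be removed.

\subsection{Reduction to $AdS_3$}

In $AdS_3$ the odd masses vanish, and the $AdS_3$ masses are $\hat m_j=\sqrt2\,m_{2j}$. Equation (\ref{main}) becomes
\begin{equation}
A_{\rm periods}=-\frac14\sum_{1\le k\le l\le K-2}(-1)^{k+l}\big(\hat m_{2k}\bar{\hat m}_{2l+1}+{\rm c.c.}\big).
\end{equation}
This is the $(4K-2)$-point expression of \cite{HIS}, evaluated on $\hat m_2,\hat m_3,\dots$. It agrees for every $K$ with the rule found in \cite{AM3} and reviewed in \cite{Y1}.

\section{Conclusion}

We have computed the periods part of the strong coupling amplitude for all $n=4K$, from the flat area of the worldsheet. The same expression follows from the large mass limit, which we evaluated for all $n$. The eight-point structure found in \cite{Y2} holds unchanged for every $K$, as equation (\ref{rec}), and the additional term stated there for twelve points is absent. The full remainder function is given for every $n$ by (\ref{R}), and it factorizes when any one mass is large.

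Equations (\ref{main}) and (\ref{R}) are not restricted to the phases (\ref{range}), but our derivation of the limits is. We have not treated the edges of that range, where the collinear limit keeps a finite momentum fraction.

\appendix

\section{The BDS ansatz as a quadratic form}\label{app:BDS}

Let $\ell_{ij}=\log x_{ij}^2$, $M=\lfloor n/2\rfloor$ and $y_i=\ell_{i,i+M}$. In the normalization of the area, and without its additive constant, the one-loop finite part of \cite{BDS} is
\begin{align*}
A_{\rm BDS}={}&\frac14\sum\Li(1-u_{ij})+A_{\rm mid}\\
&+\frac14\sum_{i=1}^n\sum_{r=2}^{M-1}(\ell_{i,i+r}-\ell_{i,i+r+1})(\ell_{i+1,i+r+1}-\ell_{i,i+r+1}),
\end{align*}
where
\[
A_{\rm mid}=\begin{cases}-\frac1{16}\sum_{i=1}^n(y_i-y_{i+1})^2,&n\text{ even},\\[3pt]
\frac18\sum_{i=1}^n(y_i-y_{i+M+1})(y_{i+1}-y_{i+M}),&n\text{ odd}.\end{cases}
\]
In the double sum we use $2(a-c)(b-c)=(a-c)^2+(b-c)^2-(a-b)^2$. For odd $n$, shifting the summation index gives
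\[
A_{\rm mid}=\frac18\sum_i\big[(y_i-y_{i+M+1})^2-(y_i-y_{i+1})^2\big],\qquad y_{i+M+1}=\ell_{i,i+M+1}.
\]
Each distinct term $(\ell_{ij}-\ell_{i,j+1})^2$ then occurs with coefficient $\frac18$. Each unordered pair of non-adjacent cusps contributes $-\frac18(\ell_{ij}-\ell_{i+1,j+1})^2$. Only differences appear, so $\ell$ may be replaced by $\lambda$. Adding $A_{\rm div}=\frac18\sum_i\lambda_{i,i+2}^2$ gives (\ref{BDS}) and (\ref{F}).

\section{Gluing identity}\label{app:glue}

Suppose that (\ref{same}) and (\ref{mixed}) hold exactly. Then $F-F_{\rm l}-F_{\rm r}$ is a quadratic form in the variables of the two smaller polygons, which share only $\lambda_{pq}$. We show that its gradient vanishes, using (\ref{grad}). By the symmetry between the two polygons there are three cases.

(a) Take $\lambda_{ij}$ with $p\le i<j\le q$ and $(i,j)\neq(p,q)$. Cusps outside this range enter $\partial F$ only through $\lambda_{i+1,q+1}-\lambda_{i,q+1}$ or $\lambda_{p-1,j-1}-\lambda_{p-1,j}$. By (\ref{mixed}) these equal the corresponding differences in the left polygon. Hence $\partial F=\partial F_{\rm l}$.

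(b) For $\lambda_{pq}$ we have
\begin{align*}
4\partial F_{\rm l}&=\lambda_{pq}+\lambda^{\rm l}_{p+1,*}+\lambda^{\rm l}_{q-1,*}-\lambda_{p+1,q}-\lambda_{p,q-1},\\
4\partial F_{\rm r}&=\lambda_{pq}+\lambda^{\rm r}_{*,q+1}+\lambda^{\rm r}_{*,p-1}-\lambda_{p,q+1}-\lambda_{p-1,q}.
\end{align*}
By (\ref{mixed}) their sum is $-U_{pq}-U_{p-1,q-1}=4\partial F$.

(c) For $\lambda^{\rm l}_{i*}$ we must sum (\ref{grad}) over $q<j<p+n$. The sums telescope:
\begin{align*}
\sum_jU_{ij}&=U^{\rm l}_{i*}-\delta_{i,q-1}\lambda^{\rm r}_{*,q+1},\\
\sum_jU_{i-1,j-1}&=U^{\rm l}_{i-1,q}-\delta_{i,p+1}\lambda^{\rm r}_{*,p-1},\\
\sum_j\epsilon_{ij}\lambda_{ij}&=\epsilon^{\rm l}_{i*}\lambda^{\rm l}_{i*}+\delta_{i,q-1}\lambda^{\rm r}_{*,q+1}+\delta_{i,p+1}\lambda^{\rm r}_{*,p-1}.
\end{align*}
The terms with $\lambda^{\rm r}$ cancel, so again $\partial F=\partial F_{\rm l}$.

Thus $F=F_{\rm l}+F_{\rm r}$. In section \ref{sec:one} the $\lambda_{ij}$ are $O(\Lambda)$, so exponentially small errors in (\ref{same}) and (\ref{mixed}) give an exponentially small error in $F$.

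\begin{thebibliography}{99}
\bibitem{AM} L.~F.~Alday and J.~Maldacena, ``Gluon scattering amplitudes at strong coupling,'' arXiv:0705.0303.
\bibitem{DHKS} J.~M.~Drummond, J.~Henn, G.~P.~Korchemsky and E.~Sokatchev, ``Conformal Ward identities for Wilson loops and a test of the duality with gluon amplitudes,'' arXiv:0712.1223.
\bibitem{BDS} Z.~Bern, L.~J.~Dixon and V.~A.~Smirnov, ``Iteration of planar amplitudes in maximally supersymmetric Yang-Mills theory at three loops and beyond,'' hep-th/0505205.
\bibitem{AM3} L.~F.~Alday and J.~Maldacena, ``Null polygonal Wilson loops and minimal surfaces in Anti-de-Sitter space,'' arXiv:0904.0663.
\bibitem{AGM} L.~F.~Alday, D.~Gaiotto and J.~Maldacena, ``Thermodynamic Bubble Ansatz,'' arXiv:0911.4708.
\bibitem{AMSV} L.~F.~Alday, J.~Maldacena, A.~Sever and P.~Vieira, ``Y-system for Scattering Amplitudes,'' arXiv:1002.2459.
\bibitem{Y1} G.~Yang, ``Scattering amplitudes at strong coupling for 4K gluons,'' arXiv:1004.3983.
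\bibitem{Y2} G.~Yang, ``A simple collinear limit of scattering amplitudes at strong coupling,'' arXiv:1006.3306.
\bibitem{HISS} Y.~Hatsuda, K.~Ito, K.~Sakai and Y.~Satoh, ``g-Functions and gluon scattering amplitudes at strong coupling,'' arXiv:1102.2477.
\bibitem{HIS} Y.~Hatsuda, K.~Ito and Y.~Satoh, ``T-functions and multi-gluon scattering amplitudes,'' arXiv:1109.5564.
\bibitem{HIS4} Y.~Hatsuda, K.~Ito and Y.~Satoh, ``Null-polygonal minimal surfaces in $AdS_4$ from perturbed W minimal models,'' arXiv:1211.6225.
\bibitem{OPE} L.~F.~Alday, D.~Gaiotto, J.~Maldacena, A.~Sever and P.~Vieira, ``An Operator Product Expansion for Polygonal null Wilson Loops,'' arXiv:1006.2788.
\bibitem{BSV} B.~Basso, A.~Sever and P.~Vieira, ``Space-time S-matrix and Flux-tube S-matrix at Finite Coupling,'' arXiv:1303.1396.
\bibitem{Nak} T.~Nakanishi, ``Dilogarithm identities for conformal field theories and cluster algebras: simply laced case,'' arXiv:0909.5480.
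\end{thebibliography}

\end{document}
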